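\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dB}{\dot{B}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\f}{\frac}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}

\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[A short proof of the optimal decay for 2-D inhomogeneous N-S]
{A short proof of the optimal time-decay estimates for 2-D inhomogeneous Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


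\begin{abstract}
We give a short proof of Y. Liu's decay theorem for the 2-D inhomogeneous Navier-Stokes equations with nearly constant density. If $\rho_0u_0\in\dB^{-\s}_{2,\infty}$ with $0<\s\leq2$, then $\|u(t)\|_{\dB^\theta_{p,1}}=\mathcal{O}(t^{\f1p-\f12-\f\s2-\f\theta2})$ as $t\to\infty$ for all $p\in[2,\infty]$ and $\theta\in[0,2]$. The proof rests on one linear estimate, used forward in time to smooth the velocity and backward in time to control the momentum. The momentum equation is never differentiated in time, and the endpoint $\s=2$ needs no separate treatment. The argument also removes a regularity assumption on the density and gives bounds that are linear in the norm of $\rho_0u_0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large-time behavior of a viscous incompressible fluid of variable density in the plane. Its density $\rho$, velocity $u$ and pressure $P$ obey
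\begin{equation}\label{INS}
\left\{\begin{array}{l}
\pa_t\rho+u\cdot\na\rho=0,\qquad\qquad (t,x)\in\R^+\times\R^2,\\
\rho(\pa_tu+u\cdot\na u)-\D u+\na P=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}

When $\rho\equiv1$, this is the classical Navier-Stokes system, for which the question of energy decay goes back to Leray \cite{Leray}. Schonbek \cite{Sch85} obtained algebraic rates by Fourier splitting. Wiegner \cite{Wiegner} showed that $\|u(t)\|_{L^2}$ inherits the decay rate of the heat flow of $u_0$, up to $t^{-1}$ in the plane. This last rate cannot be improved in general, see \cite{MS01}.

For variable density, well-posedness with $\rho_0-1$ small in $\dB^1_{2,1}$ and $u_0\in\dB^0_{2,1}$ is due to Danchin \cite{Dan03}. We refer to \cite{DM12} for a Lagrangian approach and to \cite{AG,Dan24,HSWZ} for large density variations. Chemin and Zhang \cite{CZ} obtained the optimal $L^2$ decay by Fourier splitting. Liu \cite{Liu} then proved decay estimates in $\dB^\theta_{p,1}$ for $2\leq p<\infty$ and $0\leq\theta\leq2$. That proof has four stages: weighted paraproduct estimates in negative Besov spaces, an iteration to reach the $L^p$ rate, an estimate of the time-differentiated equation to reach $\theta=2$, and a second pass through the argument to reach the fastest rate.

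Our purpose is to derive Liu's theorem from a single estimate for the linearized system. We prove it in the following stronger form.

\begin{thm}\label{thm1}
{\sl There are absolute constants $\epsilon,C>0$ with the following property. Let $p\in[2,\infty]$ and $\s\in\,]0,2]$. Suppose that $\rho_0-1\in\dB^1_{2,1}$, that $u_0\in\dB^0_{2,1}\cap\dB^0_{p,1}$ is divergence-free, that $\rho_0u_0\in\dB^{-\s}_{2,\infty}$, and that
\begin{equation}\label{small}
\|\rho_0-1\|_{\dB^1_{2,1}}\exp\bigl(C\|u_0\|_{\dB^0_{2,1}}\exp(C\|u_0\|_{L^2}^4)\bigr)\leq\epsilon.
\end{equation}
Then \eqref{INS} has a unique global solution, and $u\in C([0,\infty[;\dB^0_{2,1})\cap L^1(\R^+;\dB^2_{2,1})$. For all $t>0$ and $\theta\in[0,2]$,
\begin{equation}\label{decay}
\|u(t)\|_{\dB^0_{2,1}}\leq C_\s\alpha\langle t\rangle^{-\f\s2}
\andf
\|u(t)\|_{\dB^\theta_{p,1}}\leq C_\s\alpha\langle t\rangle^{\f1p-\f12-\f\s2}\,t^{-\f\theta2},
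\end{equation}
where $\langle t\rangle\eqdef1+t$, the constant $C_\s$ depends only on $\s$, and
$$\alpha\eqdef\|\rho_0u_0\|_{\dB^0_{2,1}\cap\dB^0_{p,1}\cap\dB^{-\s}_{2,\infty}}\exp\bigl(\exp(C\|u_0\|_{\dB^0_{2,1}}^4)\bigr).$$
}\end{thm}

\begin{rmk}
Theorem \ref{thm1} contains \cite[Theorem 1.1]{Liu}. There it is also assumed that $p<\infty$ and $\rho_0-1\in\dB^{2-2/p}_{2,1}$, and the exponent of $\langle t\rangle$ in the second estimate is $\max\{\f1p-\f12-\f\s2,-\s\}$. The two factors $\alpha$ in \eqref{decay} are there $\alpha$ and $\alpha(1+\alpha)^5$ when $\s<2$, and $\alpha(1+\alpha)^{11}$ and $\alpha(1+\alpha)^{71}$ when $\s=2$.
\end{rmk}

\begin{rmk}
The decay follows by interpolation from two facts: the velocity is smoothed at the parabolic rate, and the projected momentum $\PP(\rho u)$ stays bounded in $\dB^{-\s}_{2,\infty}$. Two observations make these facts easy to prove.

First, maximal regularity in Chemin-Lerner spaces remains true for the time exponent $\infty$. This bounds $\na^2u$ at every time, with no need for an equation for $\pa_tu$.

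Second, with the time exponent $2$, the linearized flow preserves $\dB^2_{2,1}$ although the density and the drift have only critical regularity. By duality, the momentum is then controlled for all $\s\leq2$ at once.
\end{rmk}

\begin{rmk}
Several ingredients come from earlier work. Estimating $\PP(\rho u)$ through the backward system is an idea of Danchin \cite{Dan24}, who used it in $\dot H^{-s}$, $0<s\leq1$, for densities that are merely bounded above and below. Obtaining decay by interpolation with a bounded low-order norm goes back to Nash \cite{Nash}; for fluids see Guo and Wang \cite{GW12} and Xin and Xu \cite{XX}. The heat estimate we use is Chemin's \cite{Che99}, and $(\rho-1)\pa_tu$ is treated as a source term as in \cite{DM12}. The global bound in Lemma \ref{lemglobal}, and the choice of a good time by averaging, follow \cite{Liu}.

No result of \cite{Liu} is used. Apart from textbook Littlewood-Paley theory, we quote only the transport estimate and the local existence theorem stated in Lemma \ref{lemlocal}.
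\end{rmk}

\noindent{\bf Notations:} The letter $C$ stands for absolute constants, not always the same, and $a\lesssim b$ stands for $a\leq Cb$. The Leray projector is $\PP={\rm Id}-\na\D^{-1}\dive$. We write $L^q_I(X)$ for $L^q(I;X)$, and replace the subscript $I$ by $T$ when $I=[0,T]$.

\section{Functional spaces and some basic lemmas}\label{sec2}

Let $(\D_j)_{j\in\Z}$ be the homogeneous dyadic blocks of \cite[Chapter 2]{BCD}. They are self-adjoint on $L^2(\R^2)$, and $\D_ja$ has spectrum in $\{\f342^j\leq|\xi|\leq\f832^j\}$.

\begin{defi}
{\sl The space $\dB^s_{p,r}$ consists of the tempered distributions $a=\sum_j\D_ja$ for which the $\ell^r(\Z)$ norm of $(2^{js}\|\D_ja\|_{L^p})_j$ is finite. We put $\cB^s_p\eqdef\dB^s_{p,1}$, and use the Chemin-Lerner norms \cite{CL}
$$\|a\|_{\tL^q_I(\cB^s_p)}\eqdef\sum_{j\in\Z}2^{js}\|\D_ja\|_{L^q_I(L^p)}.$$
For a compact interval $I$, let $E(I)$ be the Banach space of divergence-free fields $v\in C(I;\cB^0_2)$ such that
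$$\|v\|_{E(I)}\eqdef\|v\|_{\tL^\infty_I(\cB^0_2)}+\|(\pa_tv,\na^2v)\|_{L^1_I(\cB^0_2)}<\infty.$$
As usual, a solution of \eqref{INS} on $[0,T]$ is one with $\rho-1\in C([0,T];\cB^1_2)$, $u\in E([0,T])$ and $\na P\in L^1_T(\cB^0_2)$.
}\end{defi}

Note that $\tL^1_I(\cB^s_p)=L^1_I(\cB^s_p)$. For $v\in E(I)$, each $\D_jv$ is continuous in time with values in $L^p$ for $p\geq2$, so the norm of $v$ in $\tL^\infty_I(\cB^s_p)$ bounds $\|v(t)\|_{\cB^s_p}$ at every $t\in I$.

We use freely the following facts from \cite[Chapter 2]{BCD}, whose constants are uniform in $p\in[2,\infty]$. The projector $\PP$ is bounded for all the above norms, and $\|\na a\|_{\cB^s_p}$ is comparable to $\|a\|_{\cB^{s+1}_p}$. Bernstein's inequality gives $\cB^{1-2/p}_2\hookrightarrow\cB^0_p\hookrightarrow L^p$. H\"older's inequality gives, for $\theta\in[0,2]$,
\begin{equation}\label{holder}
\|a\|_{\cB^\theta_p}\leq\|a\|_{\cB^0_p}^{1-\f\theta2}\|a\|_{\cB^2_p}^{\f\theta2}
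\andf
\|a\|_{\tL^2_I(\cB^{s+1}_p)}^2\leq\|a\|_{\tL^\infty_I(\cB^s_p)}\|a\|_{L^1_I(\cB^{s+2}_p)}.
\end{equation}
Splitting the sum over $j$ into low and high frequencies gives
\begin{equation}\label{interp}
\|a\|_{\cB^{1/2}_2}^2\lesssim\|a\|_{L^2}\|\na a\|_{L^2}
\andf
\|a\|_{\cB^0_2}^{1+\s}\leq C_\s\|a\|_{\dB^{-\s}_{2,\infty}}\|a\|_{\cB^1_2}^\s.
\end{equation}

We need one standard product law, which is proved in Appendix \ref{appA} for completeness.

\begin{lem}\label{lemprod}
{\sl Let $p\in[2,\infty]$, $s_1\leq1$, $s_2\leq\f2p$, $s_1+s_2\geq1$ and $\f1q=\f1{q_1}+\f1{q_2}\leq1$. Then
$$\|a_1a_2\|_{\tL^q_I(\cB^{s_1+s_2-1}_p)}\lesssim\|a_1\|_{\tL^{q_1}_I(\cB^{s_1}_2)}\|a_2\|_{\tL^{q_2}_I(\cB^{s_2}_p)}.$$
The same holds without the time variable.
}\end{lem}

The next two statements are classical. For (i) see \cite[Section 3.2]{BCD} and \cite{Dan03}. For (ii) see \cite{Dan03}, or \cite{DM12} with $n=p=2$.

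\begin{lem}\label{lemlocal}
{\sl There are absolute constants $C_0\geq1$ and $c_0>0$ such that the following hold for $\rho_0-1\in\cB^1_2$.

{\rm (i)} If $u\in E([0,T])$, then $\pa_t\rho+u\cdot\na\rho=0$, $\rho(0)=\rho_0$, has a unique solution with $\rho-1\in C([0,T];\cB^1_2)$, and
$$\|\rho-1\|_{\tL^\infty_T(\cB^1_2)}\leq C_0\|\rho_0-1\|_{\cB^1_2}\exp\bigl(C_0\|\na^2u\|_{L^1_T(\cB^0_2)}\bigr).$$

{\rm (ii)} If $\|\rho_0-1\|_{\cB^1_2}\leq c_0$ and $u_0\in\cB^0_2$ is divergence-free, then \eqref{INS} has a unique solution on $[0,T]$ for all sufficiently small $T>0$.
}\end{lem}

Our main tool is an estimate for the linear system
\begin{equation}\label{lin}
\rho(\pa_tv+b\cdot\na v)-\D v+\na\Pi=f,\qquad\dive v=0,\qquad v(t_0)=v_0,
\end{equation}
where $\rho$ and $b$ are given and need not be related. Its proof is in Appendix \ref{appA}.

\begin{lem}\label{lemlin}
{\sl There is an absolute constant $\delta>0$ with the following property. Let $I=[t_0,t_1]$, $\|\rho-1\|_{\tL^\infty_I(\cB^1_2)}\leq\delta$, $b\in E(I)$ and $f\in L^1_I(\cB^0_2)$, and let $v_0\in\cB^0_2$ be divergence-free. Then \eqref{lin} has a unique solution with $v\in E(I)$ and $\na\Pi\in L^1_I(\cB^0_2)$. For $p\in[2,\infty]$, $s\in[0,\f2p]$, $q\in\{1,2\}$ and $\theta=s+2-\f2q$,
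\begin{equation}\label{linest}
\|v\|_{\tL^\infty_I(\cB^\theta_p)}+\|(\pa_tv,\na^2v)\|_{\tL^q_I(\cB^s_p)}
\leq Ce^{C\|b\|_{E(I)}^2}\bigl(\|v_0\|_{\cB^\theta_p}+\|f\|_{\tL^q_I(\cB^s_p)}\bigr)
\end{equation}
whenever the right-hand side is finite. If $b=0$, this also holds for $q=\infty$.
}\end{lem}

We shall use $(q,s)=(1,0)$, $(2,0)$ and $(\infty,0)$, which propagate $\cB^0_p$, $\cB^1_p$ and $\cB^2_p$ respectively, and $(q,s)=(2,1)$, which propagates $\cB^2_2$. By Lemma \ref{lemprod} we may decrease $\delta$ so that $\|\rho-1\|_{\cB^1_2}\leq\delta$ implies $\f12\leq\rho\leq2$ and
\begin{equation}\label{mult}
\|(\rho-1)a\|_{\cB^s_p}+\|\PP((\rho-1)a)\|_{\cB^s_p}\leq\tfrac12\|a\|_{\cB^s_p},\quad\forall\ p\in[2,\infty],\ s\in[0,2/p].
\end{equation}

\section{Global solution and smoothing estimates of $\|u(t)\|_{\cB^\theta_p}$}\label{sec3}

Let $(\rho,u,\na P)$ solve \eqref{INS} on $[0,T]$, and put $D_t\eqdef\pa_t+u\cdot\na$. Since $D_t\rho=0$ and $\dive u=0$, all $v,w\in E([0,T])$ satisfy
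\begin{equation}\label{leibniz}
\f d{dt}\int_{\R^2}\rho\,v\cdot w\,dx=\int_{\R^2}\bigl(\rho D_tv\cdot w+v\cdot\rho D_tw\bigr)\,dx.
\end{equation}
Every term in this computation is integrable in $(t,x)$. Indeed, $\rho$ is bounded, $\na\rho\in L^\infty_T(L^2)$, and the elements of $E([0,T])$ lie in $W^{1,1}_T(L^2)\cap L^2_T(L^\infty\cap\dot H^1)$.

\begin{lem}\label{lemglobal}
{\sl Under \eqref{small}, with suitable absolute constants $\epsilon$ and $C$, the system \eqref{INS} has a unique global solution. There is an absolute constant $C_1$ such that, for all $T>0$,
\begin{equation}\label{global}
\|\rho-1\|_{\tL^\infty_T(\cB^1_2)}\leq\delta\andf
\|u\|_{E([0,T])}\leq A\eqdef C_1\|u_0\|_{\cB^0_2}\exp\bigl(C_1\|u_0\|_{L^2}^4\bigr).
\end{equation}
}\end{lem}

\begin{proof}
Take $\epsilon=\min\{\delta,c_0\}/C_0$. Lemma \ref{lemlocal} gives a solution on a maximal interval $[0,T^*[$. Let $T<T^*$, and suppose that the first bound in \eqref{global} holds. Then \eqref{leibniz} with $v=w=u$ yields
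$$\|u\|_{L^\infty_T(L^2)}+\|\na u\|_{L^2_T(L^2)}\lesssim\|u_0\|_{L^2}.$$
By Lemma \ref{lemprod} and \eqref{holder}, \eqref{interp}, \eqref{mult},
$$\|\rho u\cdot\na u\|_{\cB^0_2}\lesssim\|u\|_{\cB^{1/2}_2}\|u\|_{\cB^{3/2}_2}
\lesssim\bigl(\|u\|_{L^2}^2\|\na u\|_{L^2}^2\|u\|_{\cB^0_2}\bigr)^{\f14}\|\na^2u\|_{\cB^0_2}^{\f34}.$$
Apply \eqref{linest} with $b=0$, $f=-\rho u\cdot\na u$, $p=2$ and $(q,s)=(1,0)$. After Young's inequality, we get for $t\leq T$
$$\|u\|_{E([0,t])}\lesssim\|u_0\|_{\cB^0_2}+\int_0^t\|u\|_{L^2}^2\|\na u\|_{L^2}^2\|u\|_{\cB^0_2}\,dt'.$$
Gronwall's lemma now gives the second bound in \eqref{global}, and this fixes $C_1$.

We may assume $A>0$, since for $u_0=0$ the solution is $(\rho_0,0,0)$. Take $C\geq2C_0C_1$ in \eqref{small}. If $\|\na^2u\|_{L^1_T(\cB^0_2)}\leq2A$, then Lemma \ref{lemlocal}\,(i) gives $\|\rho-1\|_{\tL^\infty_T(\cB^1_2)}\leq\min\{\delta,c_0\}$, and hence $\|\na^2u\|_{L^1_T(\cB^0_2)}\leq A$ by the previous step. By continuity in $T$, these bounds and \eqref{global} hold for all $T<T^*$.

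If $T^*$ were finite, the bound on $\pa_tu$ would extend $u$ to an element of $E([0,T^*])$. By Lemma \ref{lemlocal}\,(i), $\rho$ would extend too, with $\|\rho(T^*)-1\|_{\cB^1_2}\leq c_0$. Part (ii) would then continue the solution past $T^*$. Hence $T^*=\infty$. Uniqueness follows from (ii), which applies at every time.
\end{proof}

From now on, $K$ denotes any quantity of the form $C_\s\exp(CA^2)$. Products and bounded powers of such quantities are bounded by quantities of the same form, and $A\leq K$. Treating the cases $\|u_0\|_{\cB^0_2}\leq1$ and $\|u_0\|_{\cB^0_2}\geq1$ separately, we see that
\begin{equation}\label{K}
K\leq C_\s\exp\bigl(\exp(C\|u_0\|_{\cB^0_2}^4)\bigr).
\end{equation}

\begin{lem}\label{lemsmooth}
{\sl Let $p\in[2,\infty]$, $0\leq t_0<t$ and $u(t_0)\in\cB^0_p$. Then
\begin{equation}\label{smooth}
\|u(t)\|_{\cB^\theta_p}\leq K(t-t_0)^{-\f\theta2}\|u(t_0)\|_{\cB^0_p},\quad\forall\ \theta\in[0,2].
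\end{equation}
}\end{lem}

\begin{proof}
Put $h=t-t_0$ and $n_r=\|u(t_0)\|_{\cB^0_r}$ for $r\in\{2,p\}$. The velocity solves \eqref{lin} with $b=u$ and $f=0$, so \eqref{linest} with $(q,s)=(1,0)$ gives
$$\|u\|_{\tL^\infty(t_0,t;\cB^0_r)}+\|u\|_{L^1(t_0,t;\cB^2_r)}\leq Kn_r.$$
This proves the case $\theta=0$. By Chebyshev's inequality, there is one time $\tau\in\,]t_0,t[$ such that $\|u(\tau)\|_{\cB^2_r}\leq Kn_r/h$ for both values of $r$. Let $J=[\tau,t]$. Using \eqref{linest} with $(q,s)=(2,0)$, and then \eqref{holder}, we obtain
$$\|u\|_{\tL^\infty_J(\cB^1_r)}\leq K\|u(\tau)\|_{\cB^1_r}\leq Kn_rh^{-\f12}.$$
Since $n_2\leq A$, Lemma \ref{lemprod} yields
$$\|\rho u\cdot\na u\|_{\tL^\infty_J(\cB^0_p)}\lesssim\|u\|_{\tL^\infty_J(\cB^1_2)}\|u\|_{\tL^\infty_J(\cB^1_p)}\leq Kn_p/h.$$
Now view $u$ as the solution of \eqref{lin} on $J$ with $b=0$ and $f=-\rho u\cdot\na u$. Then \eqref{linest} with $(q,s)=(\infty,0)$ gives
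$$\|u(t)\|_{\cB^2_p}\lesssim\|u(\tau)\|_{\cB^2_p}+\|\rho u\cdot\na u\|_{\tL^\infty_J(\cB^0_p)}\leq Kn_p/h.$$
This is the case $\theta=2$, and \eqref{holder} gives the remaining cases.
\end{proof}

\section{Decay estimates of $\|u(t)\|_{\cB^0_2}$ when $\s\in\,]0,2]$}\label{sec4}

Let $m\eqdef\PP(\rho u)$ and $N\eqdef\|\rho_0u_0\|_{\dB^{-\s}_{2,\infty}}$. We first bound $m$ by duality.

\begin{lem}\label{lemdual}
{\sl For all $T>0$, we have $\|m(T)\|_{\dB^{-\s}_{2,\infty}}\leq KN$.
}\end{lem}

\begin{proof}
Fix $j\in\Z$. The field $\psi=\D_j\D_jm(T)$ is divergence-free, and
$$\|\psi\|_{\cB^k_2}\lesssim2^{jk}\|\D_jm(T)\|_{L^2}\quad\hbox{for }k=0,2.$$
Solve \eqref{lin} on $[0,T]$ with density $\rho(T-\cdot)$, drift $b=-u(T-\cdot)$, force $f=0$ and initial value $\psi$. Reversing time, we obtain $\phi\in E([0,T])$ such that
$$\rho D_t\phi=-\D\phi+\na\Pi\andf\phi(T)=\psi.$$
By \eqref{linest} with $p=2$ and $(q,s)=(1,0)$, $(2,1)$, we have $\|\phi(0)\|_{\cB^k_2}\leq K\|\psi\|_{\cB^k_2}$ for $k=0,2$. Since $0<\s\leq2$, \eqref{holder} gives
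$$\|\phi(0)\|_{\cB^\s_2}\leq K2^{j\s}\|\D_jm(T)\|_{L^2}.$$
On the other hand, $u$ and $\phi$ are divergence-free, so \eqref{leibniz} implies
$$\f d{dt}\int_{\R^2}\rho u\cdot\phi\,dx=\int_{\R^2}\bigl((\D u-\na P)\cdot\phi+u\cdot(-\D\phi+\na\Pi)\bigr)\,dx=0.$$
Therefore
\begin{align*}
\|\D_jm(T)\|_{L^2}^2=\int_{\R^2}(\rho u)(T)\cdot\psi\,dx&=\int_{\R^2}\rho_0u_0\cdot\phi(0)\,dx\\
&\lesssim N\|\phi(0)\|_{\cB^\s_2}\leq KN2^{j\s}\|\D_jm(T)\|_{L^2}.
\end{align*}
Thus $2^{-j\s}\|\D_jm(T)\|_{L^2}\leq KN$ for every $j$.
\end{proof}

Since $m-u=\PP((\rho-1)u)$, it follows from \eqref{mult} that $\|u\|_{\cB^0_2}\leq2\|m\|_{\cB^0_2}$ and $\|m\|_{\cB^1_2}\leq2\|u\|_{\cB^1_2}$. Combining \eqref{interp}, Lemma \ref{lemdual} and \eqref{smooth}, we find
$$\|u(t)\|_{\cB^0_2}^{1+\s}\leq KN\|u(t)\|_{\cB^1_2}^\s\leq KN\bigl(t^{-\f12}\|u(t/2)\|_{\cB^0_2}\bigr)^\s.$$
In terms of $y(t)\eqdef t^{\f\s2}\|u(t)\|_{\cB^0_2}$, this reads $y(t)^{1+\s}\leq KN\,y(t/2)^\s$. The supremum $M$ of $y$ over $]0,T]$ is finite by \eqref{global}, and it satisfies $M^{1+\s}\leq KNM^\s$. Hence $M\leq KN$ for every $T$, that is,
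\begin{equation}\label{L2decay}
\|u(t)\|_{\cB^0_2}\leq KNt^{-\f\s2},\quad\forall\ t>0.
\end{equation}

\section{The proof of Theorem \ref{thm1}}\label{sec5}

Existence, uniqueness and the stated regularity of $u$ are given by Lemma \ref{lemglobal}. Let $\theta\in[0,2]$.

For $0<t\leq1$, we use \eqref{smooth} with $t_0=0$, together with the bound $\|u_0\|_{\cB^0_p}\leq2\|\rho_0u_0\|_{\cB^0_p}$ from \eqref{mult}. This gives
$$\|u(t)\|_{\cB^\theta_p}\leq K\|\rho_0u_0\|_{\cB^0_p}\,t^{-\f\theta2}.$$
For $t\geq1$, we use \eqref{smooth} on $[t/2,t]$, the embedding $\cB^{1-2/p}_2\hookrightarrow\cB^0_p$, then \eqref{smooth} in the $L^2$ scale on $[t/4,t/2]$, and finally \eqref{L2decay}. This gives
$$\|u(t)\|_{\cB^\theta_p}\leq Kt^{-\f\theta2}\|u(t/2)\|_{\cB^{1-2/p}_2}
\leq Kt^{\f1p-\f12-\f\theta2}\|u(t/4)\|_{\cB^0_2}
\leq KNt^{\f1p-\f12-\f\s2-\f\theta2}.$$
In view of \eqref{K}, these two bounds prove the second estimate in \eqref{decay}. The same bounds with $p=2$ and $\theta=0$ prove the first one. \qed

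\appendix

\section{The proofs of Lemmas \ref{lemprod} and \ref{lemlin}}\label{appA}

\begin{proof}[{\bf Proof of Lemma \ref{lemprod}}]
Let $s=s_1+s_2-1\in[0,1]$. It suffices to show that, for all $k,l\in\Z$,
$$\|\D_ka_1\,\D_la_2\|_{\tL^q_I(\cB^s_p)}\lesssim2^{ks_1+ls_2}X,
\qquad X\eqdef\|\D_ka_1\|_{L^{q_1}_I(L^2)}\|\D_la_2\|_{L^{q_2}_I(L^p)},$$
and to sum over $k$ and $l$. We apply the inequalities of H\"older and Bernstein in three cases.

If $k\leq l-4$, the product has spectrum in an annulus of size $2^l$. Placing the factors in $L^\infty$ and $L^p$ gives the bound $2^{ls+k}X$, and $ls+k\leq ks_1+ls_2$ because $s_1\leq1$.

If $l\leq k-4$, the annulus has size $2^k$. Placing the factors in $L^p$ and $L^\infty$ gives the bound $2^{ks+k(1-\f2p)+\f{2l}p}X$. The exponent is at most $ks_1+ls_2$ because $s_2\leq\f2p$.

If $|k-l|\leq3$, the spectrum lies in a ball of size $2^k$. Bernstein's inequality from $L^{2p/(p+2)}$ to $L^p$ gives the bound $\sum_{j\leq k+C}2^{j(s+1)}X\lesssim2^{k(s_1+s_2)}X$.
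\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lemlin}}]
Denote the left-hand side of \eqref{linest} by $[v]$. For $(p,q,s)=(2,1,0)$, this is the norm of $E(I)$.

{\bf Step 1. The heat equation.} Let $\pa_tv-\D v=g$ and $v(t_0)=v_0$. By \cite[Lemma 2.4]{BCD}, $\|e^{t\D}\D_ja\|_{L^p}\lesssim e^{-c4^jt}\|\D_ja\|_{L^p}$ with an absolute constant $c>0$. Duhamel's formula and Young's inequality in time then give, for every $q\in[1,\infty]$,
$$\|\D_jv\|_{L^\infty_I(L^p)}+2^{\f{2j}q}\|\D_jv\|_{L^q_I(L^p)}\lesssim\|\D_jv_0\|_{L^p}+2^{j(\f2q-2)}\|\D_jg\|_{L^q_I(L^p)}.$$
Multiplying by $2^{j\theta}$, summing over $j$ and using $\pa_tv=\D v+g$, we get
\begin{equation}\label{heat}
[v]\lesssim\|v_0\|_{\cB^\theta_p}+\|g\|_{\tL^q_I(\cB^s_p)}.
\end{equation}

{\bf Step 2. Small drift.} Suppose that $\|b\|_{\tL^2_I(\cB^1_2)}\leq\delta$, and that $b=0$ if $q=\infty$. Applying $\PP$, we rewrite \eqref{lin} as
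$$\pa_tv-\D v=\PP f+Rv,\qquad Rv\eqdef\PP\bigl((1-\rho)\pa_tv-\rho\,b\cdot\na v\bigr).$$
The pressure is recovered from $\na\Pi=({\rm Id}-\PP)(f-\rho\pa_tv-\rho\,b\cdot\na v)$. If $q=1$, then $\|\na v\|_{\tL^2_I(\cB^s_p)}\lesssim[v]$ by \eqref{holder}. If $q=2$, then $\|\na v\|_{\tL^\infty_I(\cB^s_p)}\lesssim[v]$ because $\theta=s+1$. In every case, Lemma \ref{lemprod} with $(s_1,s_2)=(1,s)$ gives
\begin{equation}\label{R}
\|Rv\|_{\tL^q_I(\cB^s_p)}\lesssim\delta\,[v].
\end{equation}

Let $v^0$ solve the heat equation with initial value $v_0$ and source $\PP f$. Let $v^{n+1}$ solve it with zero initial value and source $Rv^n$. By \eqref{heat} and \eqref{R}, there is an absolute choice of $\delta$ for which $[v^{n+1}]\leq\f12[v^n]$ for all admissible $(p,q,s)$.

With $(p,q,s)=(2,1,0)$, this shows that $v=\sum_nv^n$ converges in $E(I)$ to a solution. The difference $w$ of two solutions satisfies $\|w\|_{E(I)}\leq\f12\|w\|_{E(I)}$, so the solution is unique. For the other indices, the triangle inequality on each dyadic block gives
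$$[v]\leq\sum_{n\geq0}[v^n]\leq2[v^0]\lesssim\|v_0\|_{\cB^\theta_p}+\|f\|_{\tL^q_I(\cB^s_p)}.$$
In particular, the case $b=0$ is settled.

{\bf Step 3. General drift.} Cut $I$ into $n$ consecutive intervals $J$, each carrying the same share of $\|\na^2b\|_{L^1_I(\cB^0_2)}$. By \eqref{holder},
$$\|b\|_{\tL^2_J(\cB^1_2)}^2\lesssim\|b\|_{E(I)}^2/n.$$
So Step 2 applies on every $J$ for some $n\leq1+C\delta^{-2}\|b\|_{E(I)}^2$. Solve on these intervals in turn. The estimate on each one controls the $\cB^\theta_p$ norm of the initial value for the next. Adding the $n$ estimates gives \eqref{linest} with the constant $C^n\leq Ce^{C\|b\|_{E(I)}^2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} H. Abidi and G. Gui, Global well-posedness for the 2-D inhomogeneous incompressible Navier-Stokes system with large initial data in critical spaces, {\it Arch. Ration. Mech. Anal.}, {\bf 242} (2021), 1533--1570.

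\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. {\bf 343}, Springer, 2011.

\bibitem{Che99} J.-Y. Chemin, Th\'eor\`emes d'unicit\'e pour le syst\`eme de Navier-Stokes tridimensionnel, {\it J. Anal. Math.}, {\bf 77} (1999), 27--50.

\bibitem{CL} J.-Y. Chemin and N. Lerner, Flot de champs de vecteurs non lipschitziens et \'equations de Navier-Stokes, {\it J. Differential Equations}, {\bf 121} (1995), 314--328.

\bibitem{CZ} J.-Y. Chemin and P. Zhang, Inhomogeneous incompressible viscous flows with slowly varying initial data, {\it J. Inst. Math. Jussieu}, {\bf 17} (2018), 1121--1172.

\bibitem{Dan03} R. Danchin, Density-dependent incompressible viscous fluids in critical spaces, {\it Proc. Roy. Soc. Edinburgh Sect. A}, {\bf 133} (2003), 1311--1334.

\bibitem{Dan24} R. Danchin, Global well-posedness for 2D inhomogeneous viscous flows with rough data via dynamic interpolation, arXiv:2404.02541.

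\bibitem{DM12} R. Danchin and P. B. Mucha, A Lagrangian approach for the incompressible Navier-Stokes equations with variable density, {\it Comm. Pure Appl. Math.}, {\bf 65} (2012), 1458--1480.

\bibitem{GW12} Y. Guo and Y. Wang, Decay of dissipative equations and negative Sobolev spaces, {\it Comm. Partial Differential Equations}, {\bf 37} (2012), 2165--2208.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, Global well-posedness of inhomogeneous Navier-Stokes equations with bounded density, arXiv:2406.19907.

\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, {\it Acta Math.}, {\bf 63} (1934), 193--248.

\bibitem{Liu} Y. Liu, The optimal time-decay estimates for 2-D inhomogeneous Navier-Stokes equations, arXiv:2407.03752.

\bibitem{MS01} T. Miyakawa and M. E. Schonbek, On optimal decay rates for weak solutions to the Navier-Stokes equations in $\R^n$, {\it Math. Bohem.}, {\bf 126} (2001), 443--455.

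\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, {\it Amer. J. Math.}, {\bf 80} (1958), 931--954.

\bibitem{Sch85} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, {\it Arch. Ration. Mech. Anal.}, {\bf 88} (1985), 209--222.

\bibitem{Wiegner} M. Wiegner, Decay results for weak solutions of the Navier-Stokes equations on $\R^n$, {\it J. London Math. Soc. (2)}, {\bf 35} (1987), 303--313.

\bibitem{XX} Z. Xin and J. Xu, Optimal decay for the compressible Navier-Stokes equations without additional smallness assumptions, arXiv:1812.11714.

\end{thebibliography}

\end{document}
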